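\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathabx}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmi}{Theorem}
\renewcommand{\thethmi}{\Alph{thmi}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\calX}{\mathcal X}
\newcommand{\calC}{\mathcal C}
\newcommand{\calQ}{\mathcal Q}
\newcommand{\calW}{\mathcal W}
\newcommand{\calV}{\mathcal V}
\newcommand{\calB}{\mathcal B}
\newcommand{\frakS}{\mathfrak S}
\newcommand{\gate}{\mathfrak g}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\nest}{\sqsubseteq}
\newcommand{\pnest}{\sqsubsetneq}
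\newcommand{\ha}{\hat a}
\newcommand{\boxit}[1]{\begin{center}\framebox{\begin{minipage}{.95\textwidth}#1\end{minipage}}\end{center}}

\begin{document}

\title[Cubulating infinity via partial realization]{Cubulating infinity via partial realization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Durham's theorem that, in a hierarchically hyperbolic space, the hull of finitely many interior points, hierarchy rays, and boundary points is quasi-median quasi-isometric to a CAT(0) cube complex of bounded dimension, whose simplicial boundary is the hierarchical boundary of the hull.

We use the walls of Behrstock--Hagen--Sisto, extended to the whole space.  A single disjointness property of these walls, together with the partial realization axiom, shows that every vertex of the dual cube complex comes from a point of the space.  The metric estimates follow without the distance formula, and the simplicial boundary can be read off directly.  Properness is not needed.
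\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In a Gromov hyperbolic space, the hull of a finite set looks like a tree.  Hierarchically hyperbolic spaces (HHSes) \cite{BHS17,BHS19} are built from many hyperbolic spaces, following the work of Masur--Minsky on mapping class groups \cite{MM00}, and Behrstock--Hagen--Sisto \cite{BHS21} proved that hulls of finite sets in an HHS look like CAT(0) cube complexes.  Durham \cite{Dur23} extended this to sets containing points at infinity, and identified the boundary of the resulting cube complex.  This article gives a simpler proof of his main theorem.

\boxit{
\begin{thmi}[Durham]\label{thmi:informal}
Let $H$ be the hull of finitely many interior points, hierarchy rays, and boundary points of an HHS.  Then $H$ is quasi-median quasi-isometric to a CAT(0) cube complex $\calQ$ of bounded dimension, and the quasi-isometry extends to an isomorphism between the hierarchical boundary of $H$ and the simplicial boundary of $\calQ$.
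\end{thmi}}

We first recall the earlier constructions, then state precise versions of Theorem \ref{thmi:informal}, and then outline the proof.

\subsection{Earlier cubical models}

All the constructions start by projecting the given finite set to each hyperbolic space $\calC(U)$ and approximating its hull there by a tree $T_U$.  Behrstock--Hagen--Sisto \cite[Section 2]{BHS21} pull back well-chosen points of these trees to walls in $H$ and form the dual cube complex.  To get back to $H$, they turn each vertex into a tuple of coordinates, check that the tuple is consistent, and realize it.  Bowditch \cite{Bow18} gives a median-based proof for interior points, and deduces the distance formula from it.  Durham--Zalloum \cite{DZ22} treat rays by taking ultralimits of finite models, without identifying the boundary.

Durham \cite{Dur23} collapses parts of each $T_U$ and defines the model by consistency equations in the product of the collapsed trees.  His proof develops a strong passing-up theorem, a honing procedure which undoes the collapsing, and a tree trimming theorem.  For the boundary it also uses Hagen's decomposition of unidirectional boundary sets.  A simplified account for two interior points appears in \cite{Dur25}.

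\subsection{Cubulating hulls}

Throughout, $\nu$ is the largest size of a set of pairwise orthogonal domains.

\boxit{
\begin{thmi}\label{thmi:model}
Let $\calX$ be an HHS, $F\subset\calX$ a nonempty finite set, and $\Lambda$ a finite set of $L$-hierarchy rays and boundary points.  There is $\theta_0=\theta_0(\calX,L,|F\cup\Lambda|)$ such that for every $\theta\geq\theta_0$, the $\theta$-hull $H$ of $F\cup\Lambda$ admits a CAT(0) cube complex $\calQ$ and maps $\Psi:H\to\calQ^{(0)}$ and $\Omega:\calQ^{(0)}\to H$ with the following properties.  All constants depend only on $\calX$, $L$, $|F\cup\Lambda|$, and $\theta$.
\begin{enumerate}
\item The hyperplanes of $\calQ$ are labeled by domains, and two cross if and only if their labels are orthogonal.  Hence $\dim\calQ\leq\nu$.  Moreover, $\calQ$ embeds isometrically in an $\ell^1$-product of simplicial trees indexed by the labels.
\item The maps $\Psi$ and $\Omega$ are quasi-median quasi-isometries and are quasi-inverse to each other.  The map $\Omega$ sends combinatorial geodesics to hierarchy paths.
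\item Each $a\in F\cup\Lambda$ determines a $0$-cube $\ha$, which is $\Psi(a)$ if $a\in F$ and is at infinity if $a\in\Lambda$.  The convex hull of these $0$-cubes is $\calQ$.
\item For every HHS automorphism $g$, the hull of $g(F\cup\Lambda)$ has such a model $\calQ_g$ for which $g$ induces a cubical isomorphism $\calQ\to\calQ_g$.
\end{enumerate}
\end{thmi}}

\subsection{Cubulating the boundary}

A vertex of the hierarchical boundary $\partial H$ is a pair $(U,\xi)$, where $\xi\in\partial\calC(U)$ is the projection of an element of $\Lambda$.  Vertices span a simplex when their domains are pairwise orthogonal.

\boxit{
\begin{thmi}\label{thmi:boundary}
In the setting of Theorem \ref{thmi:model}, the following hold.
\begin{enumerate}
\item There is a simplicial isomorphism $\partial\Omega:\partial_\Delta\calQ\to\partial H$, and $\partial_\Delta\calQ$ is fully visible.
\item The map $\partial\Omega$ extends $\Omega$.  Precisely, let $\gamma$ be a combinatorial geodesic ray and let $\sigma$ be the image of the simplex it represents.  Then $\pi_U\Omega\gamma$ converges to $\xi$ for each vertex $(U,\xi)$ of $\sigma$, and is bounded for every other domain $U$.
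\item The isomorphism $\calQ\to\calQ_g$ induces an isomorphism $\partial_\Delta\calQ\to\partial_\Delta\calQ_g$.
\end{enumerate}
\end{thmi}}

These statements correspond to the model theorem and the boundary theorem in the introduction of \cite{Dur23}, where $\calX$ is assumed proper if $\Lambda\neq\emptyset$.  We do not address the other results of that paper, such as those on curve graph distance.

\subsection{Outline of the proof}

After the background in Section \ref{sec:background}, Section \ref{sec:infinity} treats all three kinds of points as limits of sequences in $\calX$.  Section \ref{sec:trees} transfers the HHS axioms to the trees $T_U$.

In Section \ref{sec:walls} we define walls on all of $\calX$ and give each a thickened \emph{carrier}.  The proof rests on a dichotomy (Proposition \ref{prop:dichotomy}): walls with pairwise orthogonal labels have a common carrier point, while two walls with non-orthogonal labels have disjoint thickened half-spaces.  In particular a point lies in at most $\nu$ carriers, which bounds the errors in the Lipschitz and median estimates.

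In Section \ref{sec:model} we deduce that the natural map from $\calX$ to the vertices of the dual complex is \emph{onto} (Proposition \ref{prop:onto}).  This replaces the construction of a consistent tuple from a vertex.  Geodesics of $\calQ$ can then be lifted to $H$, and the uniqueness axiom gives the quasi-isometry.  In Section \ref{sec:boundary} we show that, apart from finitely many, the walls fall into one family for each vertex of $\partial H$.  The unidirectional boundary sets are then listed by inspection.

Several ingredients are borrowed.  The walls are essentially those of \cite{BHS21}.  Locating walls by their shadows in larger domains, and using minimal domains with two-sided shadows to account for omitted parts of a tree, follow \cite{BHS21} and the bipartite domains and dust of \cite{Dur23}.  Proposition \ref{prop:onto} is modeled on the correspondence between maximal cubes and maximal crossing families of walls; see \cite{HW14}.  The formula for gates by iterated medians appears, for cube complexes, in \cite[Section 2]{PZ24}.  Lemma \ref{lem:passing} is a variant of \cite[Lemma 3.3]{DHS17} and of the passing-up arguments for rays in \cite{Dur23}.  The contribution here is the route from the dichotomy to Theorems \ref{thmi:model} and \ref{thmi:boundary}.  We use no cubical approximation theorem and no result of \cite{Dur23}.

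\section{Background}\label{sec:background}

This section lists the facts that we import.

\subsection{Hierarchically hyperbolic spaces}

Let $(\calX,\frakS)$ be an HHS in the sense of \cite[Definition 1.1]{BHS19}, with geodesic $\delta$-hyperbolic spaces $\calC(U)$ and projections $\pi_U$.  As in \cite{Dur23}, we assume that it is normalized, so the $\pi_U$ are uniformly coarsely onto \cite[Proposition 1.16]{DHS17}.  We treat the uniformly bounded sets $\pi_U(x)$ and $\rho^V_U$ as points, where $\rho^V_U\in\calC(U)$ is defined if $V\pnest U$ or $V\pitchfork U$.  We write $d_U(x,y)$ for $d(\pi_U(x),\pi_U(y))$.  There is a constant $E_0$ for which the following hold.

\begin{enumerate}
\item[(H1)] The space $\calX$ is quasi-geodesic, and each $\pi_U$ is $(E_0,E_0)$-coarsely Lipschitz.
\item[(H2)] The lengths of $\nest$-chains are bounded, and $\nu<\infty$.  If $V\nest U\perp W$, then $V\perp W$.  If $W\pnest V\pnest U$, then $d(\rho^W_U,\rho^V_U)\leq E_0$.
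\item[(H3)] (Consistency) If $U\pitchfork V$, then $\min\{d(\pi_U(x),\rho^V_U),d(\pi_V(x),\rho^U_V)\}\leq E_0$ for all $x\in\calX$.
\item[(H4)] (Bounded geodesic image) If $V\pnest U$ or $V\pitchfork U$, and $d_V(x,y)>E_0$, then every geodesic from $\pi_U(x)$ to $\pi_U(y)$ passes within $E_0$ of $\rho^V_U$.
\item[(H5)] (Partial realization) Given pairwise orthogonal $U_i$ and points $z_i\in\calC(U_i)$, some $x\in\calX$ has $d(\pi_{U_i}(x),z_i)\leq E_0$ for all $i$.
\item[(H6)] (Uniqueness) The distance $d_\calX(x,y)$ is bounded above in terms of $\sup_U d_U(x,y)$.
\item[(H7)] (Passing up) For each $M$ there is $P(M)$ such that, if $d_{V_i}(x,y)\geq E_0$ for $P(M)$ distinct domains $V_i$, then some domain $W$ properly containing some $V_i$ has $d_W(x,y)\geq M$.
\item[(H8)] (Medians) There is a coarse median $\mu:\calX^3\to\calX$ such that each $\pi_U\mu(x,y,z)$ is within $E_0$ of a center of the triangle $\pi_U(x),\pi_U(y),\pi_U(z)$.
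\item[(H9)] (Product regions) Given $U\in\frakS$ and $x,y\in\calX$, there is $z\in\calX$ such that $\pi_V(z)$ is within $E_0$ of $\pi_V(y)$ if $V\nest U$, of $\pi_V(x)$ if $V\perp U$, and of $\rho^U_V$ otherwise.
\end{enumerate}

Items (H1)--(H6) are axioms or immediate consequences of them, except that $\nu<\infty$ is \cite[Lemma 2.1]{BHS19}.  Item (H7) is \cite[Lemma 2.5]{BHS19}.  Items (H8) and (H9) are \cite[Lemma 2.6]{BHS19} and \cite[Construction 5.10]{BHS19}, each combined with realization \cite[Theorem 3.1]{BHS19}.  Note that (H1) and (H7) imply that, for given $x,y\in\calX$, only finitely many $U$ have $d_U(x,y)\geq E_0$.

A map is \emph{quasi-median} if it preserves medians up to bounded error.  An \emph{$L$-hierarchy path} or \emph{ray} is an $(L,L)$-quasi-geodesic segment or ray whose projections are unparameterized $(L,L)$-quasi-geodesics.

\subsection{Dual cube complexes}\label{subsec:dual}

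Suppose we are given a set of partitions of $\calX$, called walls, each into two nonempty \emph{half-spaces}, such that any two points are separated by finitely many walls.  Two walls \emph{cross} if all four intersections of their half-spaces are nonempty.  An \emph{orientation} is a choice of one half-space of each wall such that any two chosen half-spaces intersect.  Each $x\in\calX$ gives the orientation $\Psi(x)$ consisting of the half-spaces which contain $x$.

The orientations which differ from some (equivalently, every) $\Psi(x)$ on finitely many walls are the vertices of a CAT(0) cube complex $\calQ$ \cite{Sag95,Nic04,CN05}.  The other orientations are its \emph{$0$-cubes at infinity}.  Hyperplanes correspond to walls, and this correspondence respects crossing and inclusion of half-spaces.  The combinatorial distance $d_\calQ$ counts the walls on which two vertices differ, and the median is given by majority vote on each wall.

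\section{Hierarchy rays and boundary points}\label{sec:infinity}

We now put the three kinds of points on an equal footing and prove two lemmas about their hulls.

\subsection{Generalized points}

\begin{definition}\label{defn:generalized}
A \emph{$\kappa$-generalized point} $a$ is a tuple of coordinates $\pi_U(a)\in\calC(U)\cup\partial\calC(U)$ for which there is a sequence $(a^n)$ in $\calX$ such that, for each $U$,
\begin{itemize}
\item if $\pi_U(a)\in\partial\calC(U)$, then $\pi_U(a^n)\to\pi_U(a)$;
\item otherwise, $d_U(a^n,a)\leq\kappa$ for all $n$ sufficiently large, depending on $U$.
\end{itemize}
The \emph{support} $\supp(a)$ is the set of domains of the first kind.
\end{definition}

Each projection of an $L$-hierarchy ray $\lambda$ either converges to a boundary point or has a tail of diameter bounded in terms of $L$ and $\delta$.  We let $\pi_U(\lambda)$ be this boundary point, or a point of this tail.

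A point $\lambda$ of the HHS boundary \cite{DHS17} consists of pairwise orthogonal domains $U_1,\dots,U_m$, points $\xi_i\in\partial\calC(U_i)$, and weights which play no role here.  Given a basepoint $o\in\calX$, its coordinates are as follows.
\begin{itemize}
\item $\pi_{U_i}(\lambda)=\xi_i$.
\item If $V\pnest U_i$, then $\pi_V(\lambda)=\pi_V(y)$ for any $y$ with $\pi_{U_i}(y)$ sufficiently close to $\xi_i$.  This is coarsely well defined by (H4).
\item If $V\perp U_i$ for all $i$, then $\pi_V(\lambda)=\pi_V(o)$.
\item Otherwise $\pi_V(\lambda)=\rho^{U_i}_V$ for any $i$ with $U_i\pnest V$ or $U_i\pitchfork V$.  This is coarsely independent of $i$ \cite[Lemma 1.5]{DHS17}.
\end{itemize}
By the consistency and bounded geodesic image axioms, these coordinates for rays and boundary points agree with those of \cite[Section 3]{Dur23} up to uniformly bounded error.  Such an error only changes $\kappa$ in the next lemma, so either convention may be used.

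\begin{lemma}\label{lem:generalized}
Interior points, $L$-hierarchy rays, and boundary points are $\kappa$-generalized points, for some $\kappa=\kappa(\calX,L)$.
\end{lemma}

\begin{proof}
Use a constant sequence for an interior point, and $(\lambda(n))$ for a ray.  For a boundary point, choose $y_i^n\in\calX$ with $\pi_{U_i}(y_i^n)\to\xi_i$.  Start at $o$ and apply (H9) for $i=1,\dots,m$ in turn, with $U=U_i$, $y=y_i^n$, and $x$ the current point.  Call the result $\lambda^n$.  Step $i$ installs the required coordinates in the domains not orthogonal to $U_i$, and moves the others by at most $E_0$.  The latter include all domains nested in $U_j$ for $j\neq i$.  Since $m\leq\nu$, the sequence $(\lambda^n)$ satisfies Definition \ref{defn:generalized}.
\end{proof}

\subsection{Hulls and gates}

For the rest of the paper, $A$ is a set of $k<\infty$ many $\kappa$-generalized points which contains an interior point $o$.  For Theorems \ref{thmi:model} and \ref{thmi:boundary}, take $A=F\cup\Lambda$.  A constant is \emph{uniform} if it depends only on the HHS structure, $\kappa$, and $k$.

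Let $H_U\subset\calC(U)$ be the union of the geodesics between the interior points of $\pi_U(A)$, and of the $(1,20\delta)$-quasi-geodesic rays and lines joining the remaining pairs.  It is uniformly quasi-convex.  The \emph{$\theta$-hull} of $A$ is
\[H_\theta=\{x\in\calX \mid d(\pi_U(x),H_U)\leq\theta\text{ for all }U\in\frakS\}.\]

\begin{lemma}[Gates]\label{lem:gate}
There is a map $\gate:\calX\to\calX$ such that, for all $x$ and $U$, the point $\pi_U\gate(x)$ is uniformly close to the closest-point projection of $\pi_U(x)$ to $H_U$.  In particular, $\gate(\calX)\subset H_{\theta_0}$ for a uniform $\theta_0$.
\end{lemma}

\begin{proof}
Write $A=\{a_1,\dots,a_k\}$.  Given $x$ and $n$, set $g_0=o$ and $g_i=\mu(g_{i-1},x,a_i^n)$.

Fix $U$, and take Gromov products in $\calC(U)$ based at $\pi_U(o)$.  Let $z(t)$ be a unit speed geodesic from $\pi_U(o)$ to $\pi_U(x)$.  For any $y$, the center of $z(t),\pi_U(x),\pi_U(y)$ is uniformly close to $z(\max\{t,(x|y)\})$.  By (H8) and induction, $\pi_U(g_k)$ is therefore uniformly close to $z(\max_i(x|a_i^n))$.  The projection of $\pi_U(x)$ to $H_U$ is uniformly close to $z(\max_i(x|a_i))$.

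If $d_U(o,x)<E_0$, then both maxima lie in $[0,E_0]$, whatever $n$ is.  In each of the finitely many other domains, the two maxima are uniformly close once $n$ is large.  So we may take $\gate(x)=g_k$ for $n$ large.
\end{proof}

The next lemma is the only form of passing up that we need at infinity.

\begin{lemma}\label{lem:passing}
There is a uniform $K$ such that, for each $a\in A$, all but finitely many domains $V$ with $d_V(o,a)\geq K$ are nested in, or equal to, an element of $\supp(a)$.
\end{lemma}

\begin{proof}
Let $b^n$ be the image of $a^n$ under the gate for the set $\{o,a\}$.  There is a uniform $c$ such that $d_W(o,b^n)\leq d_W(o,a)+c$ for all $W$ and $n$, and such that for each $V\notin\supp(a)$ we have $d_V(o,b^n)\geq d_V(o,a)-c$ for large $n$.  Set $K=E_0+c$.  Let $\calB$ be the set of $V$ with $d_V(o,a)\geq K$ which are not nested in or equal to an element of $\supp(a)$.  These distances are finite.

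The \emph{depth} of a domain is the length of the longest chain above it.  Suppose that $\calB$ is infinite, and let $j$ be the least depth at which it has infinitely many elements.  Choose $M\geq K$ strictly larger than $d_W(o,a)$ for each of the finitely many $W\in\calB$ of depth less than $j$.  Choose $P(M+c)$ elements $V_i\in\calB$ of depth $j$, and then $n$ so large that $d_{V_i}(o,b^n)\geq E_0$ for all $i$.  By (H7), some $W$ properly containing some $V_i$ has $d_W(o,b^n)\geq M+c$, and so $d_W(o,a)\geq M$.  Then $W$ lies in $\calB$, because $V_i$ does, and has depth less than $j$.  This contradicts the choice of $M$.
\end{proof}

In particular, every hierarchy ray $\lambda$ has nonempty support.  Otherwise the lemma, applied to $\{\lambda(0),\lambda\}$, would give a common bound for the diameters of all the projections of $\lambda$, and $\lambda$ would be bounded by (H6).

\section{Reducing to trees}\label{sec:trees}

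By Gromov's tree approximation lemma \cite[Chapter 2, Theorem 12]{GH90}, for each $U$ there are a metric tree $T_U$, points $a_U\in T_U\cup\partial T_U$ for $a\in A$ whose convex hull is $T_U$, and a map $\phi_U:T_U\to\calC(U)$ as follows.  The map $\phi_U$ preserves distances up to a uniform additive error, its image is uniformly Hausdorff close to $H_U$, and it sends $a_U$ uniformly close to $\pi_U(a)$ (exactly to it, if $\pi_U(a)$ is at infinity).  To build $T_U$, take $(1,20\delta)$-quasi-geodesics from $\pi_U(o)$ to the points $\pi_U(a)$, and glue the domains of those for $a$ and $b$ along an initial segment of length $\max\min_i(c_i|c_{i+1})$.  The maximum is over all sequences $a=c_0,\dots,c_m=b$ in $A$, and it differs from $(a|b)$ by a uniform amount.

We identify $\partial T_U$ with $\partial H_U$.  The points $a_U$ which lie in $T_U$ are called \emph{marked}.  Every leaf is marked, every end is some $a_U$, and there are at most $2k$ marked and branch points in total.

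Let $\psi_U:\calC(U)\to T_U$ be closest-point projection to $\phi_U(T_U)$ followed by a quasi-inverse of $\phi_U$, adjusted by a bounded amount so that $\psi_U\pi_U(a)=a_U$ for marked points.  It has the usual properties of projection to a quasi-convex set, with uniform constants.  It is coarsely Lipschitz and coarsely inverts $\phi_U$.  It sends a geodesic close to the geodesic between the images of its endpoints, and so coarsely preserves centers of triangles.  It also preserves convergence to points of $\partial H_U$.  Set
\[x_U=\psi_U\pi_U(x)\quad(x\in\calX),\qquad r^V_U=\psi_U(\rho^V_U)\quad(V\pnest U\text{ or }V\pitchfork U).\]
For $x,y\in\calX\cup A$, we write $[x_U,y_U]$ for the segment, ray, or line in $T_U$ between $x_U$ and $y_U$.  If these are the same end, it is empty and at infinite distance from every point.

\begin{proposition}\label{prop:trees}
The following hold for every sufficiently large uniform constant $E$.
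\begin{enumerate}
\item[(T1)] Any $x,y\in\calX$ are joined by a sequence in $\calX$ with at most $Ed_\calX(x,y)+E$ steps, each of which moves at most $E$ in every tree.
\item[(T2)] For $x,y,z\in\calX$, the point $\mu(x,y,z)_U$ is within $E$ of the median of $x_U,y_U,z_U$, and $\gate(x)_U$ is within $E$ of $x_U$.
\item[(T3)] Given pairwise orthogonal $U_i$ and $p_i\in T_{U_i}$, some $x\in\calX$ has $d(x_{U_i},p_i)\leq E$ for all $i$.
\item[(T4)] Let $V\pnest U$ or $V\pitchfork U$, and let $x,y\in\calX\cup A$.  If $d(r^V_U,[x_U,y_U])>E$, then $x_V,y_V\in T_V$ and $d(x_V,y_V)\leq E$.
\item[(T5)] If $V\pitchfork U$ and $\diam\, T_V>E$, then $r^V_U$ is within $E$ of a marked point.
\item[(T6)] If $W\pnest V\pnest U$, then $d(r^W_U,r^V_U)\leq E$.
\item[(T7)] Let $a\in A$.  For each $U$, the sequence $a^n_U$ converges to $a_U$ if $a_U$ is an end, and is eventually within $E$ of $a_U$ otherwise.  All but finitely many $V$ with $d(o_V,a_V)>E$ are nested in, or equal to, an element of $\supp(a)$.
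\end{enumerate}
\end{proposition}

\begin{proof}
Applying the maps $\psi_U$, we get (T1) from (H1), (T2) from (H8) and Lemma \ref{lem:gate}, (T3) from (H5), (T6) from (H2), and (T7) from Definition \ref{defn:generalized} and Lemma \ref{lem:passing}.  In the same way (H4) gives (T4) for $x,y\in\calX$.

For (T4) in general, use approximating sequences.  If $[x_U,y_U]$ is far from $r^V_U$, then so is $[x^m_U,y^n_U]$ for all large $m$ and $n$.  Hence $d(x^m_V,y^n_V)$ is uniformly bounded for all large $m$ and $n$.  So neither sequence converges to an end, and $d(x_V,y_V)$ is uniformly bounded.

For (T5), suppose that $r^V_U$ is far from every marked point.  Then for each $a\in A$ and all large $n$, the point $\pi_U(a^n)$ is more than $E_0$ from $\rho^V_U$.  By (H3), $\pi_V(a^n)$ is within $E_0$ of $\rho^U_V$.  So all of $\pi_V(A)$ is uniformly close to $\rho^U_V$, and $T_V$ is uniformly bounded.
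\end{proof}

We fix such an $E$, and set $D=20E$.

\section{The wall structure on \texorpdfstring{$\calX$}{X}}\label{sec:walls}

In this section we define the walls, determine how they intersect, and count them.

\subsection{Walls and carriers}

A point $p\in T_U$ is a \emph{subdivision point} if $d(o_U,p)$ is a multiple of $D$ and the closed ball $\bar B(p,D)$ contains no marked or branch point.  This ball is then a segment along which the distance to $o_U$ is monotone, so distinct subdivision points are at least $D$ apart.  Call $U$ \emph{large} if $T_U$ contains a subdivision point.

\begin{definition}\label{defn:wall}
A \emph{wall} is a pair $w=(U,p)$, where $p\in T_U$ is a subdivision point such that $d(p,r^V_U)>4E$ for every large $V\pnest U$.  Its \emph{label} is $U$.  Its \emph{half-spaces} and its \emph{carrier} are
\[w^+=\{x\in\calX\mid p\in[o_U,x_U]\},\qquad w^-=\calX- w^+,\qquad N(w)=\{x\in\calX\mid d(x_U,p)\leq 3E\}.\]
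\end{definition}

The same rule assigns each $a\in A$ to a side of $w$, and we write $a\in w^\pm$ accordingly.  Always $o\in w^-$.  Since $T_U$ is the convex hull of the $a_U$, some $a\in A$ lies in $w^+$.

\begin{lemma}\label{lem:sides}
Let $V\pnest U$ or $V\pitchfork U$, and let $C$ be a component of $T_U-\bar B(r^V_U,E)$.  All $x\in\calX\cup A$ with $x_U\in C\cup\partial C$ have $x_V$ within $E$ of a single marked point.  Hence, for any wall labeled $V$, they all lie on the same side of it and outside its carrier.
\end{lemma}

\begin{proof}
The component $C$ contains a leaf or an end, so $a_U\in C\cup\partial C$ for some $a\in A$.  Apply (T4) to $x$ and $a$.  The last statement holds because subdivision points are more than $D$ from marked points.
\end{proof}

\begin{proposition}[Dichotomy]\label{prop:dichotomy}\
\begin{enumerate}
\item If $w_1,\dots,w_m$ have pairwise orthogonal labels and $h_i$ is a half-space of $w_i$, then $\bigcap_i(h_i\cap N(w_i))\neq\emptyset$.
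\item If $w\neq w'$ have non-orthogonal labels, then they have half-spaces $h,h'$ such that
\[(h\cup N(w))\cap(h'\cup N(w'))=\emptyset.\]
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), write $w_i=(U_i,p_i)$ and apply (T3) to the points at distance $2E$ from the $p_i$ on the chosen sides.

For (2), write $w=(U,p)$ and $w'=(V,q)$.  If $U=V$, then $d(p,q)\geq D>6E$, and we take the two sides which face away from each other.  Otherwise, after swapping the walls, $V\pnest U$ or $V\pitchfork U$.  Since $V$ is large, $d(p,r^V_U)>4E$: this is Definition \ref{defn:wall} in the nested case, and follows from (T5) in the transverse case.  Let $h$ correspond to the side of $p$ not containing $r^V_U$.  That side and $\bar B(p,3E)$ lie in a single component of $T_U-\bar B(r^V_U,E)$.  By Lemma \ref{lem:sides}, $h\cup N(w)$ misses $N(w')$ and lies in one half-space of $w'$.  Let $h'$ be the other.
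\end{proof}

By (1), each carrier meets both half-spaces of its wall, so these are nonempty.  In case (2), $N(w)$ lies on one side of $w'$, so $w$ and $w'$ are different partitions.  We obtain:

\begin{corollary}\label{cor:crossing}
Distinct walls give distinct partitions of $\calX$, and they cross if and only if their labels are orthogonal.  Each point of $\calX$ lies in at most $\nu$ carriers.
\end{corollary}

\subsection{Shadows}

Not every subdivision point is a wall, but each is close to the shadow of one.  If $w=(V,q)$ is a wall and $V\nest U$, the \emph{shadow} of $w$ in $T_U$ is $q$ if $V=U$, and is $r^V_U$ otherwise.

\begin{lemma}\label{lem:shadows}
Every subdivision point of $T_U$ is within $5E$ of the shadow of a wall.  Moreover, if $s\in T_U$ is the shadow of a wall $w$ and $x,y\in\calX\cup A$, then the following hold.
\begin{enumerate}
\item If $d(s,[x_U,y_U])>E$, then $x$ and $y$ are on the same side of $w$.
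\item If $\bar B(s,E)$ contains no marked or branch point and $d(s,x_U)>E$, then $x\in w^+$ if and only if $s\in[o_U,x_U]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p\in T_U$ be a subdivision point.  If $(U,p)$ is not a wall, then $d(p,r^V_U)\leq 4E$ for some large $V\pnest U$.  Let $W\nest V$ be $\nest$-minimal among large domains.  Any subdivision point of $T_W$ is a wall, and its shadow $r^W_U$ is within $5E$ of $p$ by (T6).

Item (1) is clear if $w$ is labeled by $U$, and is Lemma \ref{lem:sides} otherwise.  In (2), the complement of $\bar B(s,E)$ has two components, and by (1) each determines a side of $w$.  Every $a_U$ is a point or an end of one of them.  Both sides of $w$ contain elements of $A$, so the two components determine opposite sides.  The one containing $o_U$ determines $w^-$.
\end{proof}

\subsection{Counting walls}

Let $\#(x,y)$ be the number of walls separating $x$ from $y$.

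\begin{lemma}\label{lem:count}
Let $x,y\in\calX$.
\begin{enumerate}
\item If $d(x_U,y_U)\leq E$ for all $U$, then $\#(x,y)\leq\nu$.
\item $\#(x,y)\leq\nu(Ed_\calX(x,y)+E)$.
\item $d(x_U,y_U)\leq D(\#(x,y)+6k+3)$ for every $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), every separating wall has $x$ in its carrier, so Corollary \ref{cor:crossing} applies.  Item (2) follows from (1) and (T1).

For (3), the marked and branch points cut $[x_U,y_U]$ into at most $2k+1$ pieces.  A piece of length $\ell$ contains at least $\ell/D-3$ subdivision points at distance more than $D$ from its ends.  By Lemma \ref{lem:shadows}, each of these is within $5E$ of the shadow of a wall, and by item (2) of that lemma this wall separates $x$ from $y$.  Subdivision points are at least $20E$ apart, so these shadows, and hence these walls, are distinct.
\end{proof}

\section{The cubical model}\label{sec:model}

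By Lemma \ref{lem:count}(2), the construction of Subsection \ref{subsec:dual} applies to our walls.  Let $\calQ$ be the dual cube complex and $\Psi:\calX\to\calQ^{(0)}$ the natural map, so that $d_\calQ(\Psi(x),\Psi(y))=\#(x,y)$.

\subsection{Every vertex is realized}

\begin{proposition}\label{prop:onto}
The map $\Psi:\calX\to\calQ^{(0)}$ is onto.
\end{proposition}

\begin{proof}
Regard a vertex $\alpha$ as a set of half-spaces.  Each $h\in\alpha$ contains only finitely many others, since $\alpha$ differs on all of them from $\Psi(y)$ for any $y\notin h$.  So each element of $\alpha$ contains a minimal one, and it suffices to find a point $x$ lying in every minimal element.

Among the minimal elements, choose a maximal family $h_1,\dots,h_m$ whose walls $w_1,\dots,w_m$ pairwise cross.  By Corollary \ref{cor:crossing} and Proposition \ref{prop:dichotomy}(1), there is a point $x\in\bigcap_i(h_i\cap N(w_i))$.

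Let $h$ be any other minimal element.  Its wall fails to cross some $w_i$.  The half-spaces $h$ and $h_i$ intersect, and by minimality neither contains the other.  So the disjoint half-spaces given by Proposition \ref{prop:dichotomy}(2) must be their complements.  In particular $N(w_i)$ misses the complement of $h$, and $x\in h$.
\end{proof}

For each vertex $\alpha$, choose $x^\alpha\in\Psi^{-1}(\alpha)$ and define $\Omega(\alpha)=\gate(x^\alpha)\in H_{\theta_0}$.  By (T2) and Lemma \ref{lem:count}(1),
\begin{equation}\label{eq:inverse}
d_\calQ(\Psi\Omega(\alpha),\alpha)\leq\nu.
\end{equation}

\subsection{Proof of Theorem \ref{thmi:model}}

Fix $\theta\geq\theta_0$ and let $H=H_\theta$.  In this proof, constants may also depend on $\theta$.

\medskip
\noindent\underline{(1) Hyperplanes.}  The description of crossing and the dimension bound are Corollary \ref{cor:crossing}.  Walls with a given label $U$ do not cross, so their dual is a simplicial tree.  Restricting orientations to each label embeds $\calQ$ isometrically in the $\ell^1$-product of these trees.

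\medskip
\noindent\underline{(2) Quasi-isometry.}  The map $\Psi$ is coarsely Lipschitz by Lemma \ref{lem:count}(2).  If $x,y\in H$, then $d_U(x,y)$ exceeds $d(x_U,y_U)$ by a bounded amount at most.  So Lemma \ref{lem:count}(3) and (H6) give a function $f_\theta$ such that
\begin{equation}\label{eq:proper}
x,y\in H_\theta\ \text{ and }\ d_\calQ(\Psi(x),\Psi(y))\leq n\quad\Longrightarrow\quad d_\calX(x,y)\leq f_\theta(n).
\end{equation}
Now let $\alpha_0,\dots,\alpha_n$ be a combinatorial geodesic from $\Psi(x)$ to $\Psi(y)$.  By \eqref{eq:inverse} and \eqref{eq:proper}, consecutive terms of the sequence $x,\Omega(\alpha_0),\dots,\Omega(\alpha_n),y$ are at most $f_\theta(2\nu+1)$ apart.  Hence
\[d_\calX(x,y)\leq f_\theta(2\nu+1)\,\bigl(d_\calQ(\Psi(x),\Psi(y))+2\bigr).\]
Together with \eqref{eq:inverse}, this shows that $\Psi|_H$ is a quasi-isometry with quasi-inverse $\Omega$.

\medskip
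\noindent\underline{(2) Medians.}  Let $x,y,z\in\calX$.  The median of $\Psi(x),\Psi(y),\Psi(z)$ orients a wall $(U,p)$ toward the median of $x_U,y_U,z_U$.  If $\Psi(\mu(x,y,z))$ orients it the other way, then $\mu(x,y,z)$ lies in its carrier by (T2).  This happens for at most $\nu$ walls, so $\Psi$ is $\nu$-quasi-median on all of $\calX$.

By quasi-convexity of the $H_U$, we have $\mu(H^3)\subset H_{\theta'}$ for some bounded $\theta'\geq\theta$.  Let $\beta$ be the median of vertices $\alpha_1,\alpha_2,\alpha_3$.  By \eqref{eq:inverse} and the previous paragraph, the points $\Omega(\beta)$ and $\mu(\Omega(\alpha_1),\Omega(\alpha_2),\Omega(\alpha_3))$ of $H_{\theta'}$ have $\Psi$-images at most $5\nu$ apart.  So they are within $f_{\theta'}(5\nu)$ of each other, and $\Omega$ is quasi-median.

\medskip
\noindent\underline{(2) Hierarchy paths.}  Let $\alpha_0,\alpha_1,\dots$ be a combinatorial geodesic segment or ray.  Its image under $\Omega$ is a quasi-geodesic.  Fix $U$ and set $z_j=\pi_U\Omega(\alpha_j)$.  For $j\leq l$, the vertex $\alpha_j$ is the median of $\alpha_0,\alpha_j,\alpha_l$, so $z_j$ is a bounded distance from a geodesic between $z_0$ and $z_l$.  Thus $d(z_j,z_l)=d(z_0,z_l)-d(z_0,z_j)$ up to bounded additive error.  Since the steps $d(z_j,z_{j+1})$ are bounded, reparameterizing by $\max_{i\leq j}d(z_0,z_i)$ makes $(z_j)$ a quasi-geodesic.

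\medskip
\noindent\underline{(3) The points $\ha$.}  For $a\in A$, let $\ha$ choose the side of each wall on which $a$ lies.  By (T7), it agrees with $\Psi(a^n)$ on any two given walls once $n$ is large, so it is an orientation.  If $a\in F$, then $\ha=\Psi(a)$.  If $a\in\Lambda$, then some $a_U$ is an end, and the ray $[o_U,a_U]$ contains infinitely many subdivision points.  By Lemma \ref{lem:shadows}, infinitely many walls separate $o$ from $a$, so $\ha$ is at infinity.  Every half-space is chosen by some $\ha$, so no half-space contains all of them, and their convex hull is $\calQ$.

\medskip
\noindent\underline{(4) Equivariance.}  An automorphism $g$ permutes $\frakS$ preserving the relations, and gives isometries $\calC(U)\to\calC(gU)$ which respect the projections and the sets $\rho^V_U$.  For $gA$, use the tree $T_{gU}=T_U$ with the maps $g\phi_U$ and $\psi_Ug^{-1}$, the same marked points, and $r^{gV}_{gU}=r^V_U$.  The walls are defined from these data.  The proof of Proposition \ref{prop:dichotomy} shows that the same data determine which pairs of half-spaces are disjoint.  So $(U,p)\mapsto(gU,p)$ induces an isomorphism $\calQ\to\calQ_g$.\qed

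\begin{remark}
Neither the distance formula nor the existence of hierarchy paths was used.  As in \cite{Bow18,Dur23}, the case $A=\{x,y\}$ recovers hierarchy paths and the harder half of the distance formula.  Indeed, $d_\calX(x,y)$ is coarsely bounded above by the number of walls.  A domain $U$ labels at most $d(x_U,y_U)/D$ walls, and none unless $d(x_U,y_U)>2D$, where $D$ may be taken as large as we like.
\end{remark}

\section{The simplicial boundary of \texorpdfstring{$\calQ$}{Q}}\label{sec:boundary}

We finish by sorting the walls according to the vertices of $\partial H$ and proving Theorem \ref{thmi:boundary}.

\subsection{The two boundaries}

We recall Hagen's definitions \cite[Section 3]{Hag13}.  A \emph{unidirectional boundary set} (UBS) is an infinite set $\calV$ of hyperplanes such that
\begin{itemize}
\item any hyperplane separating two elements of $\calV$ belongs to $\calV$;
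\item each element of $\calV$ has at most one half-space containing infinitely many elements of $\calV$;
\item among any three pairwise disjoint elements of $\calV$, one separates the other two.
\end{itemize}
Write $\calV\sim\calV'$ if the symmetric difference is finite.  The simplices of $\partial_\Delta\calQ$ are the $\sim$-classes of UBSes, and one is a face of another if they have nested representatives.  The hyperplanes crossed by a combinatorial geodesic ray form a UBS, and $\partial_\Delta\calQ$ is \emph{fully visible} if every class arises in this way.

The hierarchical boundary $\partial H$ has vertices $v=(U,\xi)$ with $\xi\in\partial H_U=\partial T_U$, and its simplices are the nonempty sets of vertices with pairwise orthogonal domains \cite{DHS17,Dur23}.  By (T4) with $x=y=a$, each $\supp(a)$ is pairwise orthogonal.  So $\partial H$ has at most $k\nu$ vertices.

\subsection{The walls at a vertex}

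For a vertex $v=(U,\xi)$, let $T_v(t)$ be the subray of $[o_U,\xi]$ starting at distance $t$ from $o_U$, and let
\[X_v(t)=\{x\in\calX\mid x_U\in T_v(t)\}.\]
These sets are nonempty by (T3).  Choose $R>E$ so large that
\begin{itemize}
\item no $T_v(R-E)$ contains a marked or branch point, and
\item $X_v(R-E)\cap X_{v'}(R-E)=\emptyset$ whenever $v\neq v'$ have non-orthogonal domains $U,U'$.
\end{itemize}
The second condition is easily arranged if $U=U'$.  Otherwise we may assume that $U'\pnest U$ or $U'\pitchfork U$.  Then Lemma \ref{lem:sides} shows that $X_v(t)$ has bounded image in $T_{U'}$ for large $t$, so it misses $X_{v'}(t')$ for large $t'$.

Let $\calW_v$ be the set of walls whose label is nested in or equal to $U$, and whose shadow in $T_U$ lies in $T_v(R)$.  For $w\in\calW_v$, let $t(w)$ be the distance from $o_U$ to this shadow.  Lemma \ref{lem:shadows}(2) gives
\begin{equation}\label{eq:sandwich}
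X_v(t(w)+2E)\subset w^+\subset X_v(t(w)-E)\qquad(w\in\calW_v).
\end{equation}

\begin{lemma}\label{lem:families}\
\begin{enumerate}
\item Each $\calW_v$ is infinite, and only finitely many of its elements have $t(w)$ below any given bound.  For each $w\in\calW_v$, all but finitely many $u\in\calW_v$ satisfy $u^+\subsetneq w^+$.
\item Let $v\neq v'$, $w\in\calW_v$, and $w'\in\calW_{v'}$.  If the domains of $v$ and $v'$ are orthogonal, then $w$ crosses $w'$.  Otherwise $w^+\cap (w')^+=\emptyset$.  In either case $w\neq w'$.
\item All but finitely many walls lie in $\bigcup_v\calW_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The ray $T_v(R)$ contains infinitely many subdivision points, so $\calW_v$ is infinite by Lemma \ref{lem:shadows}.  By \eqref{eq:sandwich}, the walls with $t(w)\leq t$ all separate $o$ from a fixed point of $X_v(t+2E)$, so there are finitely many.  Again by \eqref{eq:sandwich}, $u^+\subset w^+$ once $t(u)\geq t(w)+3E$, and the inclusion is strict because distinct walls are distinct partitions.

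(2) In the first case the labels are orthogonal by (H2).  The second case follows from \eqref{eq:sandwich} and the choice of $R$.

(3) Every wall has some $a\in A$ on its positive side, so fix $a$ and consider only the walls with $a\in w^+$.  Their labels $V$ satisfy $d(o_V,a_V)>E$.  By (T7), all but finitely many of these labels are nested in or equal to an element of $\supp(a)$.  For each exceptional label $V$ the segment $[o_V,a_V]$ is finite, so it contributes finitely many walls.

Now fix one of the finitely many $U\in\supp(a)$.  Let $v=(U,a_U)$ and choose $z\in X_v(R+2E)$.  Suppose that $w\notin\calW_v$ has label $V\nest U$ and $a\in w^+$.  Its shadow is outside $T_v(R)$, and so is more than $E$ from $[z_U,a_U]$.  By Lemma \ref{lem:shadows}(1), $z\in w^+$.  Only finitely many walls separate $o$ from $z$.
\end{proof}

\subsection{Proof of Theorem \ref{thmi:boundary}}

For a set $\sigma$ of vertices of $\partial H$, write $\calW_\sigma=\bigcup_{v\in\sigma}\calW_v$.  By Lemma \ref{lem:families}, distinct sets $\sigma$ give inequivalent sets $\calW_\sigma$.

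\medskip
\noindent\underline{Every UBS is equivalent to $\calW_\sigma$ for a simplex $\sigma$.}  Let $\calV$ be a UBS, and let $\sigma$ be the set of $v$ for which $\calV\cap\calW_v$ is infinite.  By Lemma \ref{lem:families}(3), $\sigma$ is nonempty and $\calV-\calW_\sigma$ is finite.

Let $v\in\sigma$ and fix $w\in\calV\cap\calW_v$.  By Lemma \ref{lem:families}(1), all but finitely many $u\in\calW_v$ have $u^+\subsetneq w^+$, and for each such $u$ there is $w'\in\calV\cap\calW_v$ with $(w')^+\subsetneq u^+$.  Then $u$ separates $w$ from $w'$, so $u\in\calV$.  Hence $\calV\sim\calW_\sigma$.

The positive side of $w$ contains infinitely many elements of $\calV$.  If some other $v'\in\sigma$ had domain not orthogonal to that of $v$, then by Lemma \ref{lem:families}(2) the negative side would contain the infinite set $\calV\cap\calW_{v'}$.  This is impossible in a UBS, so $\sigma$ is a simplex.

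\medskip
\noindent\underline{Every simplex comes from a geodesic ray.}  Given a simplex $\sigma$, let
\[\calV_\sigma=\{w\mid w^+\supset u^+\text{ for some }u\in\calW_\sigma\}.\]
This set contains $\calW_\sigma$.  By Lemma \ref{lem:families}(2) it misses $\calW_{v'}$ for $v'\notin\sigma$, so $\calV_\sigma\sim\calW_\sigma$ by Lemma \ref{lem:families}(3).  In particular it is countably infinite.  The positive sides of its elements pairwise intersect, by \eqref{eq:sandwich} and Lemma \ref{lem:families}(2).

Each $u^+$ lies in only finitely many $w^+$, since these walls separate $o$ from a point of $u^+$.  So we may enumerate $\calV_\sigma=\{w_1,w_2,\dots\}$ in such a way that $w_i^+\supsetneq w_j^+$ implies $i<j$.  Let $\alpha_n$ choose the positive sides of $w_1,\dots,w_n$ and the negative sides of all other walls.  Any two negative sides contain $o$.  If $i\leq n$ and $w_i^+\cap w^-=\emptyset$, then $w^+\supset w_i^+$, so $w$ is one of $w_1,\dots,w_i$.  Thus each $\alpha_n$ is a vertex, and $\alpha_0,\alpha_1,\dots$ is a combinatorial geodesic ray crossing exactly the walls of $\calV_\sigma$.

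\medskip
\noindent\underline{The isomorphism.}  We have shown that $\sigma\mapsto[\calV_\sigma]$ is a bijection from the simplices of $\partial H$ to those of $\partial_\Delta\calQ$, and that all of the latter are visible.  If $\sigma\subset\tau$, then $\calV_\sigma\subset\calV_\tau$.  Conversely, if the two classes have nested representatives, then $\calW_\sigma-\calW_\tau$ is finite, so $\sigma\subset\tau$.  Hence the bijection is a simplicial isomorphism, and we let $\partial\Omega$ be its inverse.  This proves (1).  Item (3) holds because $\partial_\Delta$ is defined from the cubical structure alone.

\medskip
\noindent\underline{It extends $\Omega$.}  Let $\gamma$ be a combinatorial geodesic ray whose set of hyperplanes is equivalent to $\calW_\sigma$, and write $x^n=x^{\gamma(n)}$.  The vertex $\gamma(0)$ is on the negative side of all but finitely many walls.  Let $v=(U,\xi)$ be a vertex of $\partial H$.

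If $v\in\sigma$, then for all but finitely many $w\in\calW_v$ the ray $\gamma$ enters $w^+$ and stays there.  By \eqref{eq:sandwich}, $x^n_U\to\xi$.  If $v\notin\sigma$, then $\gamma$ stays in $w^-$ for some $w\in\calW_v$, and so every $x^n$ avoids $X_v(t(w)+2E)$.  A tree $T_U$ has finitely many ends, so $(x^n_U)$ is bounded whenever $U$ is not the domain of a vertex of $\sigma$.  Finally, $\pi_U\Omega(\gamma(n))$ is uniformly close to $\phi_U(x^n_U)$ by Lemma \ref{lem:gate}.  This proves (2), and completes the proof of Theorem \ref{thmi:informal}.\qed

\begin{remark}
The isomorphism also matches each $a\in\Lambda$ with its $0$-cube $\ha$.  For $v=(U,\xi)$ and $w\in\calW_v$, Lemma \ref{lem:shadows}(2) shows that $a\in w^+$ if and only if $a_U=\xi$.  So, up to a finite set, the walls separating $\hat o$ from $\ha$ are $\calW_\sigma$ for the simplex $\sigma=\{(U,\pi_U(a))\mid U\in\supp(a)\}$.
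\end{remark}

\end{document}
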